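\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathptmx}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak m}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\NN}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hm}{\operatorname{H}^0_{\mm}}
\newcommand{\dd}{\,\mathrm d}

\title[Multiplicities of determinantal varieties]{Multiplicities of Determinantal Varieties via Rank One Perturbations}
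\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeffries, Monta\~no and Varbaro expressed the $j$-multiplicity, the $\e$-multiplicity and the degree of the fiber cone of a determinantal ideal as integrals. We give a short proof of their formulas that needs neither standard monomial theory nor the primary decomposition of the powers of the ideal. It rests on a single invariant of a polynomial function on matrices, its degree along lines of rank one. The proof works over every field, so the formula for the fiber cone holds without the original restriction on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Two invariants extend the Hilbert--Samuel multiplicity beyond $\mm$-primary ideals: the $j$-multiplicity of Achilles and Manaresi \cite{AM}, and the $\e$-multiplicity of Ulrich and Validashti \cite{UV}. For a homogeneous ideal $I$ in a standard graded $K$-algebra $(R,\mm)$ of dimension $N$, they are
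\begin{align*}
j(I)&=\lim_{s\to\infty}\frac{(N-1)!}{s^{N-1}}\dim_K\Hm(I^s/I^{s+1}),\\
\e(I)&=\lim_{s\to\infty}\frac{N!}{s^{N}}\dim_K\Hm(R/I^{s}).
\end{align*}
Both are hard to compute. Jeffries, Monta\~no and Varbaro \cite[Theorem~6.1]{JMV} determined them, along with the degree of the fiber cone, for the ideal $I_t(X)$ of $t$-minors of a generic $m\times n$ matrix with $0<t<m\ls n$. For instance, with an explicit constant $c$,
\[
j(I_t(X))=ct\int\limits_{\substack{[0,1]^m\\ \sum z_i=t}}(z_1\cdots z_m)^{n-m}\prod_{i<j}(z_j-z_i)^2\dd\nu .
\]
Their proof draws on a substantial theory: the basis of standard monomials, the description of all symbolic powers in this basis, and the primary decomposition of the integral closures of the powers \cite{DEP,BV,Br}. It also uses Cutkosky's theorem \cite{Cu} that the limit defining $\e(I)$ exists. The proof given here uses none of these. We obtain:
\begin{itemize}
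\item[(i)] Theorem~\ref{generic}: all three formulas for $I_t(X)$, over any field. In \cite{JMV} the formula for the fiber cone assumes that the characteristic is $0$ or exceeds $\min\{t,m-t,n-t\}$.
\item[(ii)] Theorem~\ref{others}: the corresponding formulas for symmetric matrices and pfaffians \cite[Theorems~6.2 and~6.3]{JMV}, again over any field.
\end{itemize}

The idea is to consider the degree $\rho(f)$ in $\tau$ of $f(X+\tau U)$, where $U$ is a generic matrix of rank one. A look at initial monomials shows that $\rho(f)\ls k$ exactly when $f$ is a combination of products of at most $k$ minors. As $\rho$ is additive on products, this bounds the saturation of $I_t(X)^s$ from above. The Smith normal form bounds it from below, and the two bounds agree asymptotically. Besides elementary commutative algebra, Theorem~\ref{generic} uses only the three standard facts on integral closure in Section~\ref{prelim}, the Robinson--Schensted--Knuth (RSK) correspondence, and Weyl's dimension formula.

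Several ingredients have precedents. On forms, $\deg-\rho$ is the valuation $\gamma_2$ of \cite{DEP}, and Propositions~\ref{products} and~\ref{saturation} can be extracted from \cite{BV,Br,BC1}; the point here is their direct proof. That $\gamma_2$ alone governs the algebra of minors is known from \cite{Br}, see \cite[Section~3]{BC2}. The RSK correspondence was brought to determinantal ideals by Sturmfels \cite{Stu} and to their powers by Bruns and Conca \cite{BC1}. The closest earlier method is that of Sturmfels and Sullivant \cite{SS} and Sullivant \cite{Su}, who replace straightening by initial ideals and antichain decompositions. Proposition~\ref{products} is in their spirit. The final passage from a sum over shapes to an integral follows \cite{JMV}.

Section~\ref{fiber} reduces the $j$-multiplicity to the degree of the fiber cone. Section~\ref{minors} contains the two bounds, Section~\ref{count} computes their size, and Section~\ref{main} combines these results.

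\section{Preliminaries}\label{prelim}

Let $K$ be any field, $(R,\mm)$ a standard graded domain over $K$ of dimension $N$, and $I\neq0$ an ideal generated by forms of degree $t\gs1$. We write $J^{\sat}=J:\mm^\infty$ and
\[
\G=\bigoplus_{s\gs0}I^s/I^{s+1},\qquad \F=\bigoplus_{s\gs0}\F_s,\quad\text{where }\F_s=[I^s]_{ts}.
\]
Then $\F$ is a subring of both $R$ and $\G$. Since $\G=\F\oplus\mm\G$, it is the fiber cone of $I$. Note that $[I^s]_{ts+r}=R_r\F_s$ for $r\gs0$.

For a nonzero ideal $J$ of a polynomial ring $S$ over $K$, we use the following properties of the integral closure $\overline J$ \cite[Chapters~1, 5 and~6]{SH}.
\begin{itemize}
\item[(a)] If $fJ'\subseteq JJ'$ for some ideal $J'\neq0$, then $f\in\overline J$.
\item[(b)] If $\val(f)\gs\val(J)$ for every discrete valuation $\val$ that is nonnegative on $S$, then $f\in\overline J$.
\item[(c)] There is an $l\gs0$ such that $\overline{J^{s+l}}\subseteq J^s$ for all $s\gs0$.
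\end{itemize}
These are the determinant trick, the valuative criterion, and the finiteness of the normalization of the Rees algebra.

From Lemma~\ref{adjugate} through Theorem~\ref{generic}, $X=(x_{ij})$ is a generic $m\times n$ matrix with $0<t<m\ls n$, and $R=S=K[X]$, $N=mn$, $I=I_t(X)$. Thus $\F$ is the algebra of minors $A_t(X)$.

\section{$j$-multiplicity and degree of the fiber}\label{fiber}

The following is the birational case of a known formula, see \cite[Theorem~5.3]{KPU} and \cite{Xie}. We include a proof.

\begin{prop}\label{jte}
Suppose that
\begin{equation}\label{star}
gR_t\subseteq\F_{p+1}\quad\text{for some $p\gs0$ and some $0\neq g\in\F_p$.}
\end{equation}
Then $\dim\F=N$ and $j(I)=t\cdot e(\F)$.
\end{prop}

\begin{proof}
We have $\F_s\subseteq R_{ts}$ and $g^sR_{ts}\subseteq\F_{(p+1)s}$, so $\dim\F=N$. The ideal $H=\Hm(\G)$ is killed by a power of $\mm$. It is therefore a finitely generated $\F$-module, and $j(I)=\rk_\F(H)\,e(\F)$. By \eqref{star} we have $g\mm^t\G=0$. Hence $g\G\subseteq H$, and $H$ has the same rank as $\G$.

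As an $\F$-module, $\G$ is the direct sum of the modules
\[
\G^{(r)}=\bigoplus_s\,[I^s/I^{s+1}]_{ts+r},\qquad r\gs0.
\]
For $r\gs t$, $\G^{(r)}$ is killed by $g$ and has rank $0$. For $r<t$ it equals $R_r\F\subseteq R$. Multiplication by $gx^{t-r}$, with $0\neq x\in R_1$, embeds this nonzero module in $\F$, so it has rank $1$. Thus $\rk_\F(H)=t$.
\end{proof}

\begin{remark}
This also gives \cite[Theorem~3.1(iii)]{JMV}, where one assumes that $\dim\F=N$ and that $I^s$ is saturated in degrees $\gs ts$ for $s\gg0$. In that case $\mm\G$ is a minimal prime of $\G$, so some power of it is killed by a nonzero $g\in\F_p$, and we may take $p$ large. Then $gR_t\subseteq[(I^{p+1})^{\sat}]_{t(p+1)}=\F_{p+1}$.
\end{remark}

\begin{lemma}\label{adjugate}
The ideal $I_t(X)$ satisfies \eqref{star}.
\end{lemma}

\begin{proof}
Let $Q$ be the field of quotients of elements of $\F$ of equal degree. Any two variables lie in a common $(t+1)\times(t+1)$ submatrix $M$ of $X$. The matrix $M^*=\adj M$ has entries in $\F_1$, and $M$ is proportional to $\adj M^*$. So the ratio of any two variables lies in $Q$. Fixing a $t$-minor $\delta$, we get $\mu/\delta\in Q$ for all monomials $\mu$ of degree $t$. A common denominator $g\in\F_p$ of these fractions satisfies $g\mu\in\delta\F_p\subseteq\F_{p+1}$.
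\end{proof}

\section{Products of minors}\label{minors}

Let $V_k\subseteq S$ be the $K$-span of the products of at most $k$ minors of any sizes, with $V_0=K$ and $V_k=0$ for $k<0$. Put $U=(u_iv_j)$, where the $u_i$ and $v_j$ are new variables, and define
\[
\rho(f)=\deg_\tau f(X+\tau U).
\]
Clearly $\rho(ff')=\rho(f)+\rho(f')$, $\rho(f+f')\ls\max\{\rho(f),\rho(f')\}$ and $\rho(x_{ij})=1$.

Order the positions of $X$ by $(i,j)\preceq(i',j')$ if $i\ls i'$ and $j\ls j'$. A \emph{chain monomial} is a monomial whose variables lie on a chain. For $a\in\NN^{m\times n}$, let $|a|$ be the sum of the entries, and set
\[
L(a)=\max\Big\{\sum_{(i,j)\in C}a_{ij}\ :\ C\text{ a chain}\Big\}.
\]
We use the lexicographic term order with $x_{1n}>\dots>x_{11}>x_{2n}>\dots>x_{m1}$. Three facts are needed.
\begin{itemize}
\item[(A)] The product of the variables in an antichain of size $r$ is the initial monomial of an $r$-minor. Indeed, it is the antidiagonal of that minor.
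\item[(B)] The $2$-minors vanish at $U$, and every minor has $\rho\ls1$. The latter follows from multilinearity in the columns, since $U$ has rank one.
\item[(C)] The chain monomials take linearly independent values at $U$. Indeed, these values are distinct monomials: a chain monomial is recovered by listing its row indices and its column indices in increasing order and pairing them off.
\end{itemize}

\begin{prop}\label{products}
We have $V_k=\{f\in S:\rho(f)\ls k\}$. The initial monomials of the nonzero elements of $V_k$ are exactly the $x^a$ with $L(a)\ls k$.
\end{prop}

\begin{proof}
\emph{Step 1: $x^a$ is the initial monomial of a product of at most $L(a)$ minors.} If $a\neq0$, the minimal elements of its support form an antichain, which every maximal chain of the support meets. Subtracting $1$ from $a$ at these positions therefore lowers $L$. Now use (A) and induction.

\emph{Step 2: if $\ini(f)=x^a$, then $\rho(f)\gs L(a)$.} Choose a chain $C$ attaining $L(a)$, and write $a=b+e$ with $b$ supported on $C$ and $e$ supported off $C$. So $|b|=L(a)$. Let $W=(w_{ij})$ be a second generic matrix. If $f=\sum f_{a'}x^{a'}$, the coefficient of $\tau^{|b|}x^e$ in $f(X+\tau W)$ is
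\[
\psi(W)=\sum_{|b'|=|b|}f_{b'+e}\prod_{i,j}\binom{b'_{ij}+e_{ij}}{e_{ij}}\,w^{b'}.
\]
For $b'=b$ all the binomial coefficients equal $1$, because $b$ and $e$ have disjoint supports. For $w^{b'}>w^b$ we have $f_{b'+e}=0$. Hence $\ini(\psi)=w^b$.

Divide $\psi$ by the $2$-minors that (A) attaches to the antichains of size two. The remainder is a combination of chain monomials. It is nonzero, because the initial monomial $w^b$ is already a chain monomial. By (B) and (C), $\psi(U)\neq0$. Thus $\rho(f)\gs|b|$.

By (B), $\rho\ls k$ on $V_k$. Conversely, let $f\neq0$ and $\rho(f)\ls k$. By the two steps, some element of $V_k$ has the same initial term as $f$. Subtracting it and using induction on the initial monomial gives $f\in V_k$. The two steps then also give the second assertion.
\end{proof}

\begin{prop}\label{saturation}
Let $f\neq0$ be a form of degree $d$, and let $s\gs1$.
\begin{itemize}
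\item[(i)] If $f\in(I^s)^{\sat}$, then $f\in V_{d-(t-1)s}$.
\item[(ii)] If $f\in V_{d-(t-1)s}$ and $d\ls ts$, then $\mm^{ts-d}f\subseteq\overline{I^s}$.
\item[(iii)] If $f\in(I^s)^{\sat}$ and $d\gs ts$, then $f\in\overline{I^s}$.
\end{itemize}
\end{prop}

\begin{proof}
For (i) and (iii), choose $q$ with $\mm^qf\subseteq I^s$. For a variable $x$, the form $x^qf$ is a combination of products of $s$ minors and $d+q-ts$ variables. So $q+\rho(f)\ls s+(d+q-ts)$, and Proposition~\ref{products} gives (i). If $d\gs ts$, then comparing degrees shows that $\mm^qf\subseteq\mm^qI^s$, and (a) gives (iii).

For (ii), note that variables are $1$-minors, so $S_{ts-d}f\subseteq[V_s]_{ts}$. It thus suffices to show that a product of $s$ minors lies in $\overline{I^s}$ when their sizes $r_1,\dots,r_s\gs0$ add up to $ts$. (The $0$-minor is $1$.) Let $\val$ be as in (b). Over its valuation ring, $X$ has a Smith normal form whose diagonal entries have values $\alpha_1\ls\dots\ls\alpha_m$. Therefore
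\begin{equation}\label{smith}
\val(I_r(X))=\alpha_1+\dots+\alpha_r\gs\val(I)+(r-t)\alpha_t\qquad(0\ls r\ls m).
\end{equation}
Summing over $r=r_1,\dots,r_s$ shows that the product has value at least $s\val(I)$. Now apply (b).
\end{proof}

\section{Counting Young tableaux}\label{count}

Set $h(d,k)=\dim_K[V_k]_d$. By Proposition~\ref{products},
\begin{equation}\label{lattice}
h(d,k)=\#\{a\in\NN^{m\times n}:|a|=d,\ L(a)\ls k\}.
\end{equation}
The RSK correspondence \cite[Chapters~3 and~4]{Fu} is a bijection between the matrices $a\in\NN^{m\times n}$ and the pairs of semistandard tableaux of equal shape $\lambda=(\lambda_1\gs\dots\gs\lambda_m\gs0)$, with entries at most $m$ and at most $n$ respectively. It satisfies $|\lambda|=|a|$ and $\lambda_1=L(a)$. The number of semistandard tableaux of shape $\lambda$ with entries at most $n$ is given by Weyl's formula \cite[Section~6.1]{FH},
\[
D_n(\lambda)=\prod_{1\ls i<j\ls n}\frac{\lambda_i-\lambda_j+j-i}{j-i},
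\]
where $\lambda$ is padded with zeros. With $D=D_mD_n$ we obtain
\begin{equation}\label{shapes}
h(d,k)=\sum_{|\lambda|=d,\ \lambda_1\ls k}D(\lambda).
\end{equation}
Put
\begin{align*}
\Phi(z)&=(z_1\cdots z_m)^{n-m}\prod_{1\ls i<j\ls m}(z_j-z_i)^2,\\
c&=\frac{(mn-1)!}{(n-1)!\cdots(n-m)!\cdot m!\,(m-1)!\cdots1!}.
\end{align*}
Weyl's formula shows that $D$ is a polynomial of degree $N-m$ in $\lambda_1,\dots,\lambda_m$, with
\begin{equation}\label{top}
D(\lambda)=\frac{m!\,c}{(N-1)!}\,\Phi(\lambda)+\text{terms of lower degree}.
\end{equation}
Consider the polytopes
\begin{align*}
\Delta&=\Big\{z\in[0,1]^m:\sum z_i=t\Big\},\\
\Gamma&=\Big\{z\in[0,1]^m:\max_iz_i+t-1\ls\sum z_i\ls t\Big\},
\end{align*}
and give $\Delta$ the measure $\dd\nu=\dd z_1\cdots\dd z_{m-1}$.

\begin{lemma}\label{limits}
For every fixed integer $b\gs0$,
\begin{align*}
\lim_{s\to\infty}\frac{(N-1)!}{s^{N-1}}\,h(ts,s)&=c\int_\Delta\Phi\dd\nu,\\
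\lim_{s\to\infty}\frac{N!}{s^N}\sum_{d<ts}h\big(d,\,d-(t-1)s-b\big)&=cN\int_\Gamma\Phi\dd z.
\end{align*}
\end{lemma}

\begin{proof}
Expand both expressions by \eqref{shapes} and put $z=\lambda/s$. In the first, $z$ runs over the points of $\frac1s\mathbb Z^m$ in $\Delta$ with $z_1\gs\dots\gs z_m$. In the second, the conditions are $\lambda_1+(t-1)s+b\ls|\lambda|<ts$. So $z$ runs over the analogous points of $\Gamma$, apart from $O(s^{m-1})$ points near the boundary. By \eqref{top}, both expressions are Riemann sums up to an error $O(1/s)$. Since $\Phi$ is symmetric, dropping the ordering of the $z_i$ absorbs the factor $m!$.
\end{proof}

\section{Multiplicities of determinantal varieties}\label{main}

\begin{thm}\label{generic}
Let $X$ be a generic $m\times n$ matrix over any field, and let $0<t<m\ls n$. With $c$, $\Phi$, $\Delta$, $\Gamma$ as in Section~\ref{count},
\begin{itemize}
\item[(i)] $\displaystyle j(I_t(X))=ct\int_\Delta\Phi\dd\nu$;\smallskip
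\item[(ii)] $\displaystyle \e(I_t(X))=cmn\int_\Gamma\Phi\dd z$;\smallskip
\item[(iii)] $\displaystyle e(A_t(X))=c\int_\Delta\Phi\dd\nu$.
\end{itemize}
\end{thm}

\begin{proof}
Choose $l$ as in (c) for the ideal $I$, choose $g\in\F_p$ as in Lemma~\ref{adjugate}, and let $s\gs l+1$. Proposition~\ref{saturation}(ii) with $d=ts$ gives
\[
\F_s\subseteq[V_s]_{ts}\subseteq[\overline{I^s}]_{ts}\subseteq[I^{s-l}]_{ts}=S_{tl}\F_{s-l}.
\]
Multiplication by $g^l$ embeds the last space in $\F_{s+lp}$. Hence
\[
\dim_K\F_s\ls h(ts,s)\ls\dim_K\F_{s+lp}.
\]
As $\dim\F=N$, Lemma~\ref{limits} yields (iii). Then (i) follows from Proposition~\ref{jte}.

For (ii), we split $\Hm(S/I^s)=(I^s)^{\sat}/I^s$ at degree $ts$. By Proposition~\ref{saturation}(iii) and (c), the part in degrees $\gs ts$ lies in $\Hm(I^{s-l}/I^s)$. Its dimension is therefore at most
\[
\sum_{i=s-l}^{s-1}\dim_K\Hm(I^i/I^{i+1}),
\]
which is $O(s^{N-1})$ by (i). In a degree $d<ts$ we have $[I^s]_d=0$ and
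\[
[V_{d-(t-1)(s+l)}]_d\subseteq[(I^s)^{\sat}]_d\subseteq[V_{d-(t-1)s}]_d .
\]
The first inclusion is Proposition~\ref{saturation}(ii) for $s+l$, combined with (c). The second is Proposition~\ref{saturation}(i). Sum over $d<ts$, and apply Lemma~\ref{limits} with $b=(t-1)l$ and with $b=0$. The two bounds have the same limit, so the limit defining $\e(I)$ exists and has the stated value.
\end{proof}

\begin{remark}
By \eqref{lattice}, $h(ts,s)$ counts the lattice points in the $s$-th dilate of the slice $|a|=t$ of Stanley's chain polytope \cite{St}, so $e(A_t(X))$ is the normalized volume of this slice. In probability $L(a)$ is known as the last passage time. Johansson \cite[Propositions~1.3 and~1.4]{Jo} used RSK as in Section~\ref{count} to relate it to the largest eigenvalue of a complex Wishart matrix. This accounts for the connection with random matrices observed in \cite[Section~7]{JMV}.
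\end{remark}

The argument carries over to the other two classical families.

\begin{thm}\label{others}
Over any field, let $I$ be one of the following ideals, with $0<t<m$.
\begin{itemize}
\item[(1)] $I=I_t(Y)$ for a generic symmetric $n\times n$ matrix $Y$. Here $m=n$, $N=\binom{n+1}2$, and
\[
\Phi=\prod_{i<j}|z_j-z_i|,\qquad c=\frac{2^{\binom n2}(N-1)!}{n!\,(n-1)!\cdots1!}.
\]
\item[(2)] $I=P_{2t}(Z)$, generated by the $2t$-pfaffians of a generic alternating $n\times n$ matrix $Z$. Here $m=\lfloor n/2\rfloor$, $N=\binom n2$, and
\[
\Phi=(z_1\cdots z_m)^{2(n-2m)}\prod_{i<j}(z_j-z_i)^4,\qquad c=\frac{(N-1)!}{m!\,(n-1)!\cdots1!}.
\]
\end{itemize}
Then
\[
j(I)=ct\int_\Delta\Phi\dd\nu,\qquad \e(I)=cN\int_\Gamma\Phi\dd z,\qquad e(\F)=c\int_\Delta\Phi\dd\nu.
\]
\end{thm}

\begin{proof}
In case (2), read ``$2r$-pfaffian'' for ``$r$-minor'' throughout. The nature of the matrix was used only in Lemma~\ref{adjugate}, in (A)--(C), in \eqref{smith}, and in \eqref{shapes}--\eqref{top}. We check these in turn.

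\emph{Lemma~\ref{adjugate}.} In case (1) the proof is unchanged. In case (2), any two variables lie in a principal submatrix $M$ of size $2t+2$. Use $M^*=\operatorname{Pf}(M)M^{-1}$, whose nonzero entries are $2t$-pfaffians up to sign.

\emph{Facts (A)--(C).} We use the term orders of \cite{Co} and \cite{HT}. In case (1), order the pairs $i\ls j$ by $(i,j)\preceq(i',j')$ if $i\ls i'$ and $j\gs j'$. Take $U=(u_iu_j)$ and the lexicographic order with $y_{11}>\dots>y_{1n}>y_{22}>\cdots$. An antichain has $i_1<\dots<i_r$ and $j_1<\dots<j_r$. In the submatrix with these rows and columns, the largest variable is $y_{i_1j_1}$, and it occurs only once. So (A) follows by expansion and induction. Fact (B) holds as before. For (C), a chain monomial is recovered from the sorted list of its indices by pairing the first with the last, and so on.

In case (2), order the pairs $i<j$ componentwise. Take $U=(u_iv_j-u_jv_i)$ and the lexicographic order with $z_{1n}>\dots>z_{12}>z_{2n}>\cdots$. An antichain has $i_1<\dots<i_r<j_r<\dots<j_1$, and expanding the pfaffian on these indices along its first row gives (A) by induction. Since $U$ has rank two, its $4$-pfaffians vanish and every minor of $Z$ has $\rho\ls2$. The square of a pfaffian is a minor, so (B) holds. Finally, for the lexicographic order with $u_1>\dots>u_n>v_1>\dots>v_n$, the entry $U_{ij}$ with $i<j$ has initial monomial $u_iv_j$. So distinct chain monomials take values with distinct initial monomials, which gives (C).

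\emph{Inequality \eqref{smith}.} In case (1) nothing changes. In case (2), over the valuation ring $Z$ is congruent to a direct sum of alternating $2\times2$ blocks with values $\alpha_1\ls\dots\ls\alpha_m$, and a zero block of size one if $n$ is odd. Hence $\val(P_{2r}(Z))=\alpha_1+\dots+\alpha_r$.

\emph{The count.} By Proposition~\ref{products}, $h(d,k)$ does not depend on $K$, so take $K=\mathbb C$. Classically \cite[Section~5.7]{GW}, the polynomial ring is the direct sum of pairwise nonisomorphic irreducible $\GL_n$-modules $M_\lambda$, indexed by the partitions $\lambda$ with at most $m$ parts. The module $M_\lambda$ lies in degree $|\lambda|$ and contains $\prod_i\delta_i^{\lambda_i-\lambda_{i+1}}$, where $\delta_i$ is the leading principal $i$-minor. Its dimension $D(\lambda)$ is $D_n(2\lambda_1,\dots,2\lambda_n)$ in case (1) and $D_n(\lambda_1,\lambda_1,\dots,\lambda_m,\lambda_m)$ in case (2).

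The space $V_k$ is $\GL_n$-stable. Since $\delta_i\in V_1\setminus V_0$, we have $\rho(\prod_i\delta_i^{\lambda_i-\lambda_{i+1}})=\lambda_1$. Therefore $V_k=\bigoplus_{\lambda_1\ls k}M_\lambda$, which is \eqref{shapes}. By Weyl's formula, $D$ has degree $N-m$. For $\lambda_1\gs\dots\gs\lambda_m$ its top form is $\Phi(\lambda)/((n-1)!\cdots1!)$, multiplied by $2^{\binom n2}$ in case (1). This is \eqref{top}.
\end{proof}

\end{document}
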